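# From Freeze-in to Freeze-out: A Sub-TeV Mass Bound on Lepton-Flavored Dark Matter and Muon Colliders

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive an upper bound on the mass of lepton-flavored dark matter, a Dirac singlet $\chi$ that couples to right-handed leptons through a charged scalar $\phi$. Asadi, Radick and Yu found $m_\chi\lesssim3.6$ TeV in the freeze-in regime. We show that their model requires $m_\chi<0.6$ TeV for every perturbative Yukawa coupling, across the freeze-in, conversion-driven and thermal regimes. For $\sum_i|\lambda_i|^2\le0.3$ the bound holds for any flavor structure. For larger couplings it follows from the MEG II limit on $\mu\to e\gamma$, unless the couplings are flavor-aligned. The derivation is analytic and uses tree-level hard rates. It includes the Sommerfeld effect and the entire tower of mediator bound states, and it extends to a nonzero Higgs portal. Without that portal, dark matter heavier than 95 GeV implies a mediator that can be pair-produced at a 10 TeV Muon Collider.

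## 1 Introduction

The Standard Model (SM) contains no candidate for Dark Matter (DM), and the measured DM density does not by itself select a mass scale. Models in which that density limits the masses of new charged particles are therefore valuable targets for a future Muon Collider (MuC).

Lepton-flavored DM [1,2] is one such model. At feeble coupling, DM is produced by freeze-in [3] and by the decay of frozen-out mediators [4]. The second contribution cannot be switched off, so it bounds the DM mass [5]. Asadi, Radick and Yu [6] obtained $m_\chi\lesssim3.6$ TeV in this way, and the same value appears in the follow-up study [7].

The individual production regimes have been studied numerically. The yield of a long-lived charged scalar was computed in Refs. [8,9], the latter including a Higgs portal and the ground bound state. These calculations fix the overclosure line at vanishing Yukawa coupling, and we do not improve on their accuracy in that limit. Intermediate couplings lead to conversion-driven freeze-out [10,11], where the DM momentum distribution need not be thermal. At large couplings, $\mu\to e\gamma$ pushes thermal relics towards flavor alignment [12,13]. Excited bound states were included numerically in Ref. [14].

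In this work we obtain one inequality that covers all of these regimes. For the model of Ref. [6] it lowers the bound by a factor of six and removes the freeze-in assumption. Three ingredients make this possible:

- an evolution inequality for the total number of dark particles, in which the conversion rates cancel;
- bounds on the annihilation cross-sections that hold for arbitrary momenta;
- a closed-form bound on the depletion through all bound states.

Section 2 defines the model and our assumptions. Section 3 derives the mass bound, and Section 4 applies it to a MuC. The bounds on the rates are derived in Appendices A and B.

## 2 Lepton-Flavored Dark Matter Model

We add to the SM one Dirac singlet $\chi$ and a heavier scalar $\phi$ with the charges of a right-handed lepton,

$$
\mathcal L\supset-m_\chi\bar\chi\chi-m_\phi^2|\phi|^2-\kappa|H|^2|\phi|^2-\left(\lambda_i\,\phi\,\bar e_{Ri}\chi+\text{h.c.}\right).\tag{2.1}
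$$

Both fields are odd under a $\mathbb Z_2$ parity. We describe the size and flavor structure of the Yukawa couplings by

$$
\Lambda=\sum_i|\lambda_i|^2,\qquad \epsilon=\frac{|\lambda_e\lambda_\mu|}{\Lambda},\tag{2.2}
$$

and consider $\Lambda\le4\pi$ and $|\kappa|\le1$. The model of Ref. [6] has $\kappa=0$ and equal couplings, so $\epsilon=1/3$.

We work in the standard framework for relic calculations.

1. For $T\le m_\phi$ the universe is radiation dominated with conserved entropy, and there is no dark asymmetry. The mediator is in chemical equilibrium at $T=m_\phi$ and stays in kinetic equilibrium. We use Maxwell–Boltzmann statistics. The initial $\chi$ abundance is arbitrary.
2. Hard cross-sections are computed at tree level, neglecting electroweak masses. Only $m_\phi\ge0.5$ TeV needs to be considered, because lighter mediators satisfy our final bounds automatically.
3. The long-range force is a Coulomb force of hypercharge strength. This overestimates it, since the $Z$ component is screened.
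4. The degree-of-freedom factors [15] obey $g_{*s}\le113$ and $g_*^{1/2}\le11$. The actual value of $g_*^{1/2}$ is close to 9 at $T\simeq25$ GeV.

The coupling $\alpha=g'^2/4\pi$ is evaluated at $2m_\phi$, with $1/\alpha\simeq98.4-1.1\ln(2m_\phi/m_Z)$. Hence $g'^2\ge0.13$. Also, $\alpha\le1/93$ for $m_\phi\le4.5$ TeV, and $\alpha\le1/75$ for $m_\phi\le10^{10}$ GeV.

### 2.1 Annihilation Rates

Three kinds of pairs can annihilate into SM particles. Appendix A shows that, for arbitrary initial momenta,

$$
(\sigma v)_{\chi\bar\chi}\le\frac{\Lambda^2}{128\pi m_\phi^2},\qquad
(\sigma v)_{\phi\chi}\le\frac{\Lambda g'^2}{16\pi m_\phi^2},\tag{2.3}
$$

$$
\frac{\pi\alpha^2}{E_1E_2}\le(\sigma v)_{\phi\phi^*}\le\frac1{m_\phi^2}\left[a+\beta^2\left(\frac{\Lambda(\Lambda+g'^2)}{12\pi}-0.9\pi\alpha^2\right)\right],\qquad a\equiv2\pi\alpha^2+\frac{\kappa^2}{16\pi}.\tag{2.4}
$$

Here $v$ is the Møller velocity, $E_{1,2}$ are the initial energies, and $\beta$ is the center-of-mass velocity of each particle.

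Let $\langle\sigma v\rangle_\phi$ be the effective mediator cross-section, including the Sommerfeld effect and all bound states, and let $x=m_\phi/T$. Suppose the hard cross-section is at most $a'/m_\phi^2$, with $a'\ge2\pi\alpha^2$. Appendix B shows that

$$
\int_0^{m_\phi/x_1}\langle\sigma v\rangle_\phi\,dT\le\frac{a'\,I(x_1)}{m_\phi},\tag{2.5}
$$

$$
I(x_1)=\frac1{x_1}+2\alpha\sqrt{\frac\pi{x_1}}+\alpha^2\left[\frac{\pi^2}6\left(\ln\frac{36}{\pi^3\alpha^2x_1}+2\right)+59\right].\tag{2.6}
$$

In forming $a'$, the factor $\beta^2$ may be replaced by $3/(2x_1)$. We will use $I(23)\le0.0598$ for $\alpha\le1/93$, and $I(23)\le0.0661$ for $\alpha\le1/75$.

### 2.2 Existing Constraints

The observed abundance, $\Omega h^2\le0.122$ [16], limits the final DM yield to

$$
m_\chi Y_\chi^\infty\le\rho_0\equiv4.45\times10^{-10}\ \text{GeV}.\tag{2.7}
$$

The only laboratory input we need is $\text{BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [17]. The one-loop prediction is [18]

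$$
\text{BR}=\frac{3\alpha_{\rm em}}{64\pi G_F^2}\,\frac{\epsilon^2\Lambda^2F^2}{m_\phi^4},\qquad
F=\int_0^1\frac{t^2(1-t)\,dt}{t+(1-t)m_\chi^2/m_\phi^2}\ge\frac1{12}.\tag{2.8}
$$

This gives $\epsilon\Lambda<5.2\times10^{-3}(m_\phi/\text{TeV})^2$. We apply it only for $m_\phi<14$ TeV, where QED running reduces the amplitude by about 10% [19]. To allow for this we use

$$
\epsilon\Lambda\le6\times10^{-3}\,(m_\phi/\text{TeV})^2.\tag{2.9}
$$

## 3 Relic Abundance

Let $N=Y_\phi+Y_\chi$ be the total yield of $\mathbb Z_2$-odd particles and antiparticles, normalized to the entropy density $\mathfrak s$. Decays, inverse decays and conversion scatterings leave $N$ unchanged. Therefore

$$
\frac{dN}{dt}\ge-\frac{\mathfrak s}2\left[\langle\sigma v\rangle_\phi\left(Y_\phi^2-Y_{\phi,\rm eq}^2\right)+2\,\overline{\sigma v}_{\phi\chi}Y_\phi Y_\chi+\overline{\sigma v}_{\chi\bar\chi}Y_\chi^2\right].\tag{3.1}
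$$

The bars denote averages over the actual momentum distributions, and we have dropped non-negative creation terms. At late times $N\to Y_\chi^\infty$.

For a species with mass $m$ and $g$ states, define

$$
\hat Y=\frac{45}{4\pi^4}\,\frac g{113}\left(\frac mT\right)^2K_2(m/T).\tag{3.2}
$$

This function decreases with time and never exceeds the equilibrium yield.

Suppose that $dN/dt\ge-\tfrac12\mathfrak s\,\Sigma\,(N^2-Y_*^2)$ for some $\Sigma(T)\ge0$ and $Y_*\ge\hat Y$, and that $N\ge\hat Y$ initially. Then $N\ge\hat Y$ at all later times, because $dN/dt\ge0$ wherever $N<\hat Y$.

The same inequality gives $d(1/N)/dt\le\mathfrak s\Sigma/2$. We integrate this from a temperature $T_1$, using $\mathfrak s\,dt=\sqrt{\pi/45}\,g_*^{1/2}M_{\rm Pl}|dT|$ [15] and Eq. (2.7):

$$
m_\chi\le\frac{\rho_0}{\hat Y(T_1)}+\frac C2\int_0^{T_1}\Sigma\,dT,\qquad C=11\sqrt{\frac\pi{45}}\,\rho_0M_{\rm Pl}\simeq1.58\times10^{10}\ \text{GeV}^2.\tag{3.3}
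$$

No freeze-out approximation has been made, and $T_1$ can be chosen freely. We take $m/T_1=23$, for which $(m/T_1)^2K_2=1.536\times10^{-8}$. The first term is then 14.2 GeV for $g=2$ and 7.1 GeV for $g=4$.

### 3.1 The Weak-Coupling Region

We first take $\Lambda\le10^{-2}$. This range contains the freeze-in, superWIMP and conversion-driven regimes. We assume nothing about the distribution of $\chi$.

Define $\sigma_0=2\pi\alpha^2/m_\phi^2=g'^4/(8\pi m_\phi^2)$ and $\ell=\Lambda/g'^2\le0.077$. Equation (2.3) gives

$$
\overline{\sigma v}_{\phi\chi}\le\frac\ell2\,\sigma_0\le0.039\,\sigma_0,\qquad\overline{\sigma v}_{\chi\bar\chi}\le\frac{\ell^2}{16}\,\sigma_0.
$$

Coulomb effects only increase the mediator rate, and $\langle m_\phi/E\rangle=K_1(x)/K_2(x)$ increases with $x$. For $x\ge1$, the lower bound in Eq. (2.4) therefore gives

$$
\langle\sigma v\rangle_\phi\ge\frac{\sigma_0}2\left(\frac{K_1(1)}{K_2(1)}\right)^2>0.068\,\sigma_0 .
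$$

Mediator annihilation thus has the largest of the three cross-sections, and Eq. (3.1) implies

$$
\frac{dN}{dt}\ge-\frac{\mathfrak s}2\langle\sigma v\rangle_\phi\left(N^2-Y_{\phi,\rm eq}^2\right).\tag{3.4}
$$

Converting mediators into DM, at any rate, can never bring $N$ below the yield of a stable mediator.

The $\beta^2$ coefficient in Eq. (2.4) is negative here, since $\tfrac23\ell(\ell+1)<0.45$. We may therefore set $a'=a$. Applying Eq. (3.3) to the mediator gives

$$
m_\chi\le14.2\ \text{GeV}+\frac{C\,a\,I(23)}{2m_\phi}.\tag{3.5}
$$

For $m_\phi\le4.5$ TeV we have $CaI/2\le(0.344+9.4\kappa^2)\ \text{TeV}^2$. The right-hand side keeps decreasing at larger $m_\phi$, because $\alpha$ runs only logarithmically. Hence

$$
m_\chi\le15\ \text{GeV}+\frac{M^2}{\min(m_\phi,\,4.5\ \text{TeV})},\qquad M^2\equiv(0.59\ \text{TeV})^2+(3.1\,\kappa\ \text{TeV})^2.\tag{3.6}
$$

### 3.2 The Thermal Region

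We now take $10^{-2}<\Lambda\le4\pi$. The right-hand side of Eq. (3.6) always exceeds 90 GeV, so we may assume $m_\chi\ge90$ GeV.

This assumption excludes $m_\phi>10^{10}$ GeV. To see this, integrate Eq. (3.1) from $T_1=m_\phi$ without the creation term. Use $\beta\le1$, $a'\le4.3$ and $I(1)\le1.1$, and note that both cross-sections in Eq. (2.3) are below $0.4/m_\phi^2$. The result is $m_\chi<5$ GeV for such mediators.

For the remaining masses, $\Lambda/m_\phi>10^{-12}\ \text{GeV}^{-1}$. Conversions maintain chemical equilibrium between $\chi$ and $\phi$ once $\Lambda/m_\phi\gtrsim10^{-14}\ \text{GeV}^{-1}$, as follows by rescaling the benchmark of Ref. [11]. The dark sector therefore thermalizes and obeys the coannihilation equation [20],

$$
\frac{dN}{dt}=-\frac{\mathfrak s}2\,\Sigma\,(N^2-N_{\rm eq}^2),\qquad
\Sigma=w^2\langle\sigma v\rangle_\phi+2w(1-w)\,\overline{\sigma v}_{\phi\chi}+(1-w)^2\,\overline{\sigma v}_{\chi\bar\chi},\tag{3.7}
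$$

where $w$ is the equilibrium fraction of mediators.

Let $r=m_\phi/m_\chi$ and $x_\chi=m_\chi/T\ge23$. Since $e^xK_2(x)$ decreases and $r-1\ge\ln r$,

$$
\frac w{1-w}=\frac{r^2}2\,\frac{K_2(rx_\chi)}{K_2(x_\chi)}\le\frac{r^2}2e^{-23(r-1)}\le\frac1{2r^{21}}.\tag{3.8}
$$

It follows that $w\le1/(3r)$. In particular, $w^2\le1/(9r)$ and $2w(1-w)\le4/9$.

We apply Eq. (3.3) to $\chi$, with $g=4$ and $T_1=m_\chi/23$. In the mediator term we extend the integral up to $m_\phi/23$ and use Eq. (2.5) with $\beta^2\to3/46$. Dividing by $m_\chi$ gives

$$
\left(1-\frac{7.1\ \text{GeV}}{m_\chi}\right)m_\phi^2\le\frac C{46}\left(\frac{\Lambda^2}{128\pi}+\frac{\Lambda g'^2}{36\pi}\right)+\frac{C\,I(23)}{18}\left(a+\frac{\Lambda(\Lambda+g'^2)}{184\pi}\right).\tag{3.9}
$$

The factor on the left exceeds 0.92. Inserting $\alpha\le1/75$, we find for any flavor structure

$$
\left(\frac{m_\phi}{\text{TeV}}\right)^2\le0.071+1.3\,\kappa^2+\Lambda\,(1.05\,\Lambda+0.58).\tag{3.10}
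$$

In particular $m_\phi<14$ TeV, as required for Eq. (2.9). Two cases now give $m_\phi<M$.

- If $\Lambda\le0.3$, the right-hand side of Eq. (3.10) is at most $0.340+1.3\kappa^2$.
- If $\epsilon\ge(1+\Lambda)/125$, Eq. (2.9) gives $\Lambda(1+\Lambda)\le0.75\,(m_\phi/\text{TeV})^2$. The last term of Eq. (3.10) is then at most $0.7875\,(m_\phi/\text{TeV})^2$, so $(m_\phi/\text{TeV})^2\le0.335+6.2\kappa^2$.

In both cases $m_\chi<m_\phi<M$, which implies Eq. (3.6).

### 3.3 The Upper Bound

We have shown that Eq. (3.6) holds whenever

$$
\Lambda\le0.3\qquad\text{or}\qquad\epsilon\ge\frac{1+\Lambda}{125}.\tag{3.11}
$$

Every texture with $\epsilon\ge0.11$ satisfies this condition for all $\Lambda\le4\pi$.

Now let $\bar m^2=(0.6\ \text{TeV})^2+(3.2\kappa\ \text{TeV})^2$. In TeV units,

$$
\bar m^2-M^2-0.015\,\bar m\ge0.0029-0.048|\kappa|+0.63\kappa^2>0 .
$$

If $m_\chi\ge\bar m$, then $m_\phi>\bar m$ as well, and Eq. (3.6) gives $m_\chi<\bar m$, a contradiction. We conclude that

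$$
\boxed{\,m_\chi<\sqrt{(0.6\ \text{TeV})^2+(3.2\,\kappa\ \text{TeV})^2}\,}\tag{3.12}
$$

For the model of Ref. [6] this is $m_\chi<0.6$ TeV at every perturbative coupling.

This excludes the interval between 0.6 and 3.6 TeV, which Refs. [6,7] show as viable. We have not located the origin of the difference, but its size is easy to check. At $m_\phi=3.6$ TeV, $\sigma_0\simeq6\times10^{-28}\ \text{cm}^3/\text{s}$. A relic that is not self-conjugate needs about $4\times10^{-26}\ \text{cm}^3/\text{s}$.

There is little room to lower the bound further. The usual sudden-decoupling estimate at $\Lambda\to0$ keeps the first two terms of $I$ and sets $g_*^{1/2}\simeq9.2$. It places the endpoint near 0.48 TeV. This estimate plays no role in the derivation.

Higher-order corrections to the cross-sections shift Eq. (3.12) by half of their relative size. They are largest near $\Lambda=4\pi$, where equal couplings satisfy Eq. (3.11) with a factor of three to spare.

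Strongly coupled, flavor-aligned models violate Eq. (3.11), and they do have heavier thermal solutions [2,12]. Equation (3.10) still limits them. For example, suppose the one-loop Yukawa coupling has no Landau pole below $M_{\rm Pl}$. It runs as

$$
16\pi^2\frac{d\Lambda}{d\ln\mu}=4\Lambda^2-6g'^2\Lambda,\qquad g'^2\le0.24 .
$$

Since $\ln(M_{\rm Pl}/m_\phi)>34.4$, keeping $1/\Lambda$ positive requires

$$
\frac1\Lambda\ge\frac4{1.44}\left(1-e^{-1.44\times34.4/16\pi^2}\right),\qquad\text{so that}\qquad\Lambda<1.35 .
$$

For $\kappa=0$ this gives $m_\chi<1.7$ TeV with any flavor structure and without using $\mu\to e\gamma$.

## 4 Production at Muon Colliders

Equation (3.6) converts a lower limit on the DM mass into an upper limit on the mediator mass. We set $\kappa=0$ and use the luminosities and the heaviest benchmark masses of Ref. [6].

The Born cross-section for $\mu^+\mu^-\to\phi\phi^*$ through hypercharge exchange is

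$$
\sigma=\frac{5\pi\alpha^2}{24\,s}\left(1-\frac{4m_\phi^2}s\right)^{3/2}.\tag{4.1}
$$

Combining it with Eq. (3.6), under the condition (3.11), gives:

| $\sqrt s$ | Luminosity | DM mass | Implied mediator mass | Pairs from Eq. (4.1) |
|---|---|---|---|---|
| 3 TeV | $1\ \text{ab}^{-1}$ | $m_\chi>285$ GeV | $m_\phi<1.3$ TeV | $\gtrsim390$ |
| 10 TeV | $10\ \text{ab}^{-1}$ | $m_\chi>95$ GeV | $m_\phi<4.5$ TeV | $\gtrsim240$ |

At large $\Lambda$, $\chi$ exchange modifies production from right-handed muons. The left-handed contribution, one fifth of Eq. (4.1), is unaffected. By Eqs. (3.6) and (3.10), the 10 TeV mass limit also holds for any flavor structure when $\Lambda\le4$.

In the freeze-in regime the signature is fixed as well. Mediator decays alone contribute $Y_\chi\simeq5.9\times10^{-4}\,\Gamma_\phi M_{\rm Pl}/m_\phi^2$ [3]. Equation (2.7) then gives $c\tau_\phi\gtrsim15$ km for $m_\chi>95$ GeV and $m_\phi<4.5$ TeV. These mediators appear as heavy stable charged tracks. The numbers in the table are production yields, and we have not estimated backgrounds.

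## 5 Conclusions

Lepton-flavored DM with equal Yukawa couplings and no Higgs portal must be lighter than 0.6 TeV, whatever the perturbative strength of those couplings. At weak coupling, the total dark particle number cannot fall below the yield of a stable mediator. At strong coupling, the annihilation rate needed to evade the bound is excluded by $\mu\to e\gamma$. Equations (3.6), (3.10) and (3.12) extend these statements to general textures and portal couplings.

A 10 TeV MuC would therefore produce the mediator throughout the region $m_\chi>95$ GeV of that model. Lighter DM can still have a mediator beyond its reach. The bound also does not apply if the mediator never thermalizes or if entropy is injected later. Extending it to the electroweak-doublet and colored mediators of Ref. [7] requires a treatment of their non-Abelian bound states.

## Appendix A: More Details on the Cross-sections

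For two massless final particles,

$$
\sigma v=\frac{\langle|\mathcal M|^2\rangle}{32\pi E_1E_2}.
$$

In this appendix the brackets denote the average over the center-of-mass angle $\theta$, and $c=\cos\theta$. Initial spins are averaged and final states are summed.

The inequality $E_1E_2\ge m_1m_2+|\mathbf p_1||\mathbf p_2|$ implies

$$
2E_1E_2\ge p_1\cdot p_2+m_1m_2 .\tag{A.1}
$$

For equal masses this reads $4E_1E_2\ge s$. We write $\Delta=m_\phi^2-m_\chi^2$ and neglect the SM lepton Yukawa couplings.

**DM annihilation.** For $\chi\bar\chi\to\ell\bar\ell$,

$$
|\mathcal M|^2=\frac{\Lambda^2}4h(\xi),\qquad h(\xi)=\frac{\xi^2}{(\xi+\Delta)^2},\qquad\xi=m_\chi^2-t=\frac s2(1-\beta c)\ge m_\chi^2 .
$$

Thus $\sigma v\le\Lambda^2\langle h\rangle/(32\pi s)$.

If $\Delta\ge m_\phi^2/2$, then $h\le\xi/(4\Delta)$ gives $\langle h\rangle/s\le1/(8\Delta)\le1/(4m_\phi^2)$.

Otherwise $\xi>\Delta$, and $h$ is concave in this range. Jensen's inequality and $s\ge4m_\chi^2$ give

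$$
\frac{\langle h\rangle}s\le\frac s{(s+2\Delta)^2}\le\frac{m_\chi^2}{(m_\chi^2+m_\phi^2)^2}\le\frac1{4m_\phi^2}.
$$

This proves the first bound in Eq. (2.3).

**Coannihilation.** For $\phi(p)\chi(q)\to e_i(k)B(l)$, with polarization vector $\eta$ and $b=2p\cdot l$,

$$
\mathcal M=g'\lambda_i\,\bar u(k)\left[\frac{2k\cdot\eta+\not\eta\not l}s-\frac{2p\cdot\eta}b\right]P_Lu(q).
$$

We use transverse polarizations in the center-of-mass frame, so $k\cdot\eta=0$. In units of $\Lambda g'^2$, the spin-summed squares of the two terms are $4q\cdot l/s$ and $8p_T^2\,k\cdot q/b^2$. Their interference is $-4p_T^2/b$. Since $b-2k\cdot q=\Delta$,

$$
|\mathcal M|^2=2\Lambda g'^2\left(\frac{q\cdot l}s-\frac{p_T^2\Delta}{b^2}\right).
$$

We drop the negative term and use $\langle q\cdot l\rangle=(p\cdot q+m_\chi^2)/2\le E_1E_2$, which follows from Eq. (A.1). This gives $\sigma v\le\Lambda g'^2/(16\pi s)$, and hence the second bound in Eq. (2.3).

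**Mediator annihilation.** Let $z=\beta^2$, so that $1/(E_1E_2)\le(1-z)/m_\phi^2$. The $\lambda$-independent contributions are

$$
|\mathcal M|^2_{BB}=4g'^4\left[A^2+(1-A)^2\right],\qquad A=\frac{1-z}{1-zc^2},
$$

$$
\langle|\mathcal M|^2\rangle_{f\bar f+HH^*}=\frac{41}6g'^4z+2\kappa^2 .
$$

The first includes the factor for identical particles and agrees with Ref. [8]. In the second, the $s$-wave portal amplitude does not interfere with the $p$-wave gauge amplitude after angular averaging.

Since $A^2+(1-A)^2\ge1/2$, the lower bound in Eq. (2.4) follows. For the upper bound, $A(1-A)\ge z(1-z)(1-c^2)$ gives

$$
\langle A^2+(1-A)^2\rangle\le1-\tfrac43z(1-z).
$$

The gauge contribution to $\sigma v/\sigma_0$ is therefore at most

$$
(1-z)\left(1+\tfrac38z+\tfrac43z^2\right)=1-z\left(\tfrac58-\tfrac{23}{24}z+\tfrac43z^2\right)\le1-0.45\,z .
$$

The portal contributes at most $\kappa^2/(16\pi m_\phi^2)$ to $\sigma v$.

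Finally, $\chi$ exchange modifies the right-handed lepton channel to

$$
|\mathcal M|^2=(tu-m_\phi^4)\sum_{ij}\left|\frac{2g'^2\delta_{ij}}s-\frac{\lambda_i\lambda_j^*}{m_\chi^2-t}\right|^2 .
$$

Here $tu-m_\phi^4=s^2z(1-c^2)/4$ and $-t=sD/4$, with $D=1+z-2\beta c$. The $\lambda$-dependent terms are bounded in magnitude by

$$
4z(1-c^2)\left(\frac{\Lambda g'^2}D+\frac{\Lambda^2}{D^2}\right).
$$

Direct integration gives

$$
\left\langle\frac{1-c^2}{D^2}\right\rangle=\sum_{k\ge1}\frac{2k\,z^{k-1}}{4k^2-1}\le\frac2{3(1-z)} .
$$

By the Cauchy–Schwarz inequality, the same bound holds with $D$ in place of $D^2$. These terms add at most $z\Lambda(\Lambda+g'^2)/(12\pi m_\phi^2)$ to $\sigma v$, which completes Eq. (2.4).

## Appendix B: More Details on the Bound States

In this appendix the brackets denote non-relativistic thermal averages.

**Scattering states.** With $\varrho=2\pi\alpha/v$, the Sommerfeld factor obeys

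$$
S=\frac\varrho{1-e^{-\varrho}}\le1+\frac\varrho2+\min\left(\frac{\varrho^2}{12},\frac\varrho2\right).
$$

Using $\langle1/v\rangle=\sqrt{x/\pi}$ and $\langle1/v^2\rangle=x/2$,

$$
\langle S\rangle\le1+\alpha\sqrt{\pi x}+\min\left(\frac{\pi^2\alpha^2x}6,\ \alpha\sqrt{\pi x}\right).
$$

The two entries of the minimum cross at $x=36/(\pi^3\alpha^2)$. Integrating with $dx/x^2$ gives all terms of Eq. (2.6) except $59\alpha^2$.

For the $p$-wave terms, $\beta^2$ is replaced by $S(\beta^2+\alpha^2/4)$. We neglect the $\alpha^2/4$ piece and the corresponding $p$-wave bound-state decays, which change our integrals by less than $10^{-3}$. Since $S$ decreases with $\beta$, we have $\langle\beta^2S\rangle\le\langle\beta^2\rangle\langle S\rangle$, with $\langle\beta^2\rangle=3/(2x)$.

**A variational bound.** We treat the bound levels in the usual quasi-steady state [14,21]. Decays of a constituent preserve $N$ and only empty the levels, so we omit them.

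Let $n$ be the density of free $\phi$. Define $c_{ij}$, $c_i$ and $d_i$ as the transition, ionization and annihilation rates of level $i$, each multiplied by $n_i^{\rm eq}/n_{\rm eq}^2$. Detailed balance gives $c_{ij}=c_{ji}$.

Write $n_i/n_i^{\rm eq}=1+f_i\,(n^2/n_{\rm eq}^2-1)$. The steady-state equations and the bound-state contribution to $\langle\sigma v\rangle_\phi$ are then

$$
\sum_jc_{ij}(f_j-f_i)+c_i(1-f_i)=d_if_i,\qquad\langle\sigma v\rangle_B=\sum_id_if_i .\tag{B.1}
$$

These equations are the conditions for the minimum of

$$
Q[f]=\sum_id_if_i^2+\sum_{i<j}c_{ij}(f_i-f_j)^2+\sum_ic_i(1-f_i)^2 .\tag{B.2}
$$

Multiplying Eq. (B.1) by $1-f_i$ and summing shows that the minimum equals $\langle\sigma v\rangle_B$. Every trial function therefore gives an upper bound. This is Dirichlet's principle for electrical networks [22], which has also been used in atomic recombination [23].

**Rates.** Let $\mu=m_\phi/2$ and $E_B=\mu\alpha^2/2$. Define $y=E_B/T=\alpha^2x/4$, and $b_n=y/n^2$ for shell $n$.

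The $nS$ state annihilates at a rate of at most $R\alpha^3E_B/n^3$, where $R=a'/(2\pi\alpha^2)\ge1$.

The spontaneous dipole rate from shell $n$ to shell $n'<n$, summed over initial states, is given by Kramers' formula [24],

$$
\frac{32\,\mathfrak g}{3\sqrt3\,\pi}\,\frac{\alpha^3E_B}{n^3n'^3}\,\frac{E_B}\omega ,\tag{B.3}
$$

where $\omega$ is the photon energy. For an initial continuum state of energy $E$, one replaces $n^{-3}$ by $dE/(2E_B)$.

The tabulated shell-averaged Gaunt factors $\mathfrak g$ lie below 1.5 [24], so the numerical prefactor is below 3. Stimulated emission adds a factor $(1-e^{-\omega/T})^{-1}$. Each bound state has $n_i^{\rm eq}/n_{\rm eq}^2=(2\pi/\mu T)^{3/2}e^{b_n}$, and

$$
(2\pi/\mu T)^{3/2}\alpha^3E_B=8\sqrt\pi\,y^{3/2}\sigma_0 .
$$

**Summing the tower.** We choose $f_i=e^{-b_n}$ for every state in shell $n$. Transitions within a shell then drop out. Between shells we use

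$$
\frac{e^{b_n}\left(e^{-b_n}-e^{-b_{n'}}\right)^2}{1-e^{-(b_{n'}-b_n)}}=e^{-b_n}-e^{-b_{n'}} ,
$$

and in the continuum term we use $\omega/T\ge b_n$. This gives

$$
\frac{\langle\sigma v\rangle_B}{8\sqrt\pi\,y^{3/2}R\sigma_0}\le\sum_n\frac{e^{-b_n}}{n^3}+3\sum_{n>n'}\frac{e^{-b_n}-e^{-b_{n'}}}{nn'(n^2-n'^2)}+\frac32\sum_n\frac{1-e^{-b_n}}{n^3b_n}.\tag{B.4}
$$

For $T\ge2E_B$, Eq. (B.4) does not depend on the rates in Eq. (B.3). There the trial function $f_i=1$ bounds the left-hand side by $\sum_ne^{b_n}/n^3$. This is smaller than the right-hand side, because $e^b\le e^{-b}+\tfrac32(1-e^{-b})/b$ for $b\le1/2$. Collisions with the hot plasma therefore cannot affect the bound at those temperatures. At lower temperatures we use the radiative rates, as in Ref. [14].

We now integrate over all temperatures, with $dx/x^2=(\alpha^2/4)\,dy/y^2$. The required integrals are

$$
\int_0^\infty\frac{dy}{\sqrt y}\,e^{-b_n}=\sqrt\pi\,n,\qquad\int_0^\infty\frac{dy}{\sqrt y}\,\frac{1-e^{-b_n}}{b_n}=2\sqrt\pi\,n .
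$$

The sum of $1/[nn'(n+n')]$ over all positive $n,n'$ is $2\zeta(3)$. Removing the diagonal and halving leaves $\tfrac34\zeta(3)$ for $n>n'$. Hence

$$
\int_0^\infty\frac{dx}{x^2}\,\langle\sigma v\rangle_B\le2\pi\alpha^2R\sigma_0\left[4\zeta(2)+\frac94\zeta(3)\right]<59\,\alpha^2\,\frac{a'}{m_\phi^2}.\tag{B.5}
$$

This completes Eqs. (2.5) and (2.6).
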